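\documentclass[10pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{sublemma}{}[theorem]

\numberwithin{equation}{section}

\newcommand{\ba}{\backslash}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title[Chain theorems for $N$-connectivity]{Chain theorems for minor-based matroid connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Given a matroid $N$, call a matroid $N$-connected when each pair of its elements is used by some $N$-minor. Gershkoff and Oxley found all $N$ such that, in each $N$-connected matroid larger than $N$, every element can be deleted or contracted without losing $N$-connectivity. This paper finds all $N$ for which at least one element can always be so removed. They are $U_{1,2}$, $U_{1,3}$, $U_{2,3}$, $M(\mathcal{W}_2)$, $U_{0,n}$, and $U_{n,n}$. For every other $N$, there are infinitely many $N$-connected matroids from which no element can be removed. We also show that if $N$ is non-uniform and is disconnected or has at most one free element, then no bounded number of removals suffices, even in highly connected matroids. Finally, we prove that two removals suffice for $U_{2,4}$.
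\end{abstract}

\maketitle

\section{Introduction}
\label{introduction}

We use the notation and terminology of \cite{oxl}. Throughout, $N$ is a matroid with at least two elements. Following Gershkoff and Oxley \cite{go}, we call a matroid $M$ with at least two elements {\it $N$-connected} if each two-element subset of $E(M)$ is contained in the ground set of a minor of $M$ isomorphic to $N$. Taking $N = U_{1,2}$ gives ordinary connectivity. Tutte \cite{wtt} proved that every element of a connected matroid can be deleted or contracted so as to leave a connected matroid. The first main result of \cite{go} (see also \cite[Chapter~2]{ger}) is that this theorem has almost no analogues.

\begin{theorem}[Gershkoff and Oxley]\label{every}
Suppose that, whenever $M$ is $N$-connected and $|E(M)| > |E(N)|$, every element $e$ of $M$ has the property that $M \ba e$ or $M/e$ is $N$-connected. Then $N$ is isomorphic to $U_{1,2}$, $U_{0,2}$, or $U_{2,2}$.
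\end{theorem}

This hypothesis asks for much more than an inductive argument usually needs. It fails for $3$-connectivity, for example, where Tutte's Wheels-and-Whirls Theorem \cite{wtt} provides just one removable element. A result of the latter kind is called a {\it chain theorem}. Our main result replaces `every element' by `some element' in Theorem~\ref{every}, and allows finitely many exceptions as well. An element $e$ of an $N$-connected matroid $M$ is {\it essential} if neither $M \ba e$ nor $M/e$ is $N$-connected. We call $M$ {\it $N$-irreducible} if it is $N$-connected and all of its elements are essential.

\begin{theorem}\label{main}
The following are equivalent for a matroid $N$.
\begin{enumerate}[label=(\roman*)]
\item Every $N$-connected matroid $M$ with $|E(M)| > |E(N)|$ has an element $e$ such that $M \ba e$ or $M/e$ is $N$-connected.
\item Up to isomorphism, there are only finitely many $N$-irreducible matroids.
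\item $N$ is isomorphic to $U_{1,2}$, $U_{1,3}$, $U_{2,3}$, or the rank-$2$ wheel $M(\mathcal{W}_2)$, or to $U_{0,n}$ or $U_{n,n}$ for some $n \geq 2$.
\end{enumerate}
\end{theorem}

Chain theorems for variants of $4$-connectivity, such as those in \cite{cmo,gz}, remove several elements at once. For a large class of matroids $N$, the next theorem rules out every result of that type. Recall that an element is {\it free} if it is not a coloop and lies in no non-spanning circuit.

\begin{theorem}\label{gap}
Let $N$ be a non-uniform matroid such that $N$ is disconnected, or one of $N$ and $N^*$ has at most one free element. Then, for every integer $k \geq 2$, there is a matroid $M$ with $|E(M)| \geq |E(N)| + k$ such that
\begin{enumerate}[label=(\roman*)]
\item $M$ is both $N$-connected and $k$-connected; and
\item every $N$-connected proper minor of $M$ has at most $|E(M)| - k$ elements.
\end{enumerate}
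\end{theorem}

Theorem~\ref{gap} does not extend to all of the matroids that are missing from the list in Theorem~\ref{main}, as our last result shows.

\begin{theorem}\label{line}
Every $U_{2,4}$-connected matroid $M$ with more than four elements has a $U_{2,4}$-connected proper minor with at least $|E(M)| - 2$ elements.
\end{theorem}

The construction behind Theorem~\ref{gap} builds on the intertwines of Vertigan and of Bonin; both are described in \cite{bon}. These authors enlarge two matroids by free extensions and coextensions and then superimpose the results. Bonin controls the minors of his matroids by summing the nullities of cyclic flats, and he shows that these matroids can be highly connected. We use these ideas, but we superimpose arbitrarily many matroids and locate all of the $N$-minors of the result. The matroids are then arranged so that every pair of elements is in an $N$-minor while each deletion and each contraction destroys this property for many pairs.

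Section~\ref{preliminaries} collects the known results that we need, and Section~\ref{free} develops the construction. Theorem~\ref{gap} is proved in Section~\ref{few}. Section~\ref{connected} deals with the connected matroids to which that theorem does not apply. The proofs of Theorems~\ref{main} and~\ref{line} are in Sections~\ref{one} and~\ref{two}, respectively.

\section{Preliminaries}
\label{preliminaries}

A {\it pair} is a two-element set. When $N$ is understood, we say that $M$ {\it covers} a pair if some $N$-minor of $M$ uses it. In the expression $M/C \ba D$, the sets $C$ and $D$ are arbitrary disjoint subsets of $E(M)$. Note that $M$ is $N$-connected exactly when $M^*$ is $N^*$-connected. Thus we may dualize $N$ in proving Theorems~\ref{main} and~\ref{gap}.

The following combines Proposition~3.1, Theorem~4.1, and Proposition~5.1 of \cite{go}.

\begin{theorem}\label{known}
Let $M$ be a matroid with at least two elements, and let $n \geq 2$.
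\begin{enumerate}[label=(\roman*)]
\item $M$ is $U_{2,3}$-connected exactly when it is simple and connected.
\item $M$ is $M(\mathcal{W}_2)$-connected exactly when it is non-uniform and connected.
\item $M$ is $U_{n,n}$-connected exactly when it is simple and $r(M) \geq n$.
\end{enumerate}
\end{theorem}

Brylawski \cite{bry} and Seymour \cite{sey77} strengthened Tutte's theorem on connected matroids in the following way (see \cite[Proposition~4.3.6]{oxl}).

\begin{theorem}\label{bs}
If $M'$ is a connected minor of a connected matroid $M$, and $e \in E(M) - E(M')$, then one of $M \ba e$ and $M/e$ is connected and has $M'$ as a minor.
\end{theorem}

We write $\lambda_M(X)$ for $r(X) + r(E(M) - X) - r(M)$, which equals $r(X) + r^*(X) - |X|$. If $M'$ is a minor of $M$, then $\lambda_{M'}(X \cap E(M')) \leq \lambda_M(X)$. The next lemma lists standard properties of $2$-sums (see \cite[Section~7.1]{oxl}). We allow a part of a $2$-sum to be $U_{1,2}$, in which case the $2$-sum merely renames the basepoint of the other part.

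\begin{lemma}\label{2sum}
Let $M$ be the $2$-sum, with basepoint $z$, of connected matroids $M_1$ and $M_2$, each having at least two elements. Let $X_i = E(M_i) - z$.
\begin{enumerate}[label=(\roman*)]
\item $M$ is connected, and it is binary if $M_1$ and $M_2$ are. Moreover, $r(M) = r(M_1) + r(M_2) - 1$, while $r_M(X_i) = r(M_i)$ and $r^*_M(X_i) = r^*(M_i)$.
\item For each $y$ in $X_2$, renaming $z$ as $y$ in $M_1$ gives a minor of $M$.
\item Let $M' = M/C \ba D$ and $M'_i = M_i/(C \cap X_i) \ba (D \cap X_i)$. If $E(M') \subseteq X_2$, then $M'$ is a minor of $M_2$. If $E(M')$ meets both $X_1$ and $X_2$, then $M'$ is connected if and only if both $M'_1$ and $M'_2$ are, and then $M' = M'_1 \oplus_2 M'_2$.
\end{enumerate}
\end{lemma}

A matroid is determined by its ground set, its cyclic flats, and their ranks. Let $\cZ(M)$ be the set of cyclic flats of $M$ other than $\emptyset$ and $E(M)$. Then $\cZ(M)$ contains the closure of each non-spanning circuit, and it is empty exactly when $M$ is uniform. The {\it nullity} and {\it deficiency} of a set $Z$ are
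\[
\nu_M(Z) = |Z| - r(Z) \quad \text{and} \quad \delta_M(Z) = r(M) - r(Z).
\]
A cyclic flat is in $\cZ(M)$ if and only if both of these numbers are positive. Complementation is a bijection from the cyclic flats of $M$ to those of $M^*$, and it interchanges nullity and deficiency.

Let $A(M)$ be the set of elements that lie in no member of $\cZ(M)$, and let $B(M)$ be the set of elements that lie in every member. Thus $B(M) = A(M^*)$. If $M$ is uniform, then both sets equal $E(M)$; otherwise they are disjoint. If $M$ has no coloops, then $A(M)$ is the set of free elements of $M$.

The next lemma is a form of Bonin's counting argument \cite[Lemma~2.2]{bon}.

\begin{lemma}\label{rigid}
Let $N$ be non-uniform, and let $d$ be the least deficiency of a member of $\cZ(N)$. For a matroid $M$, let $\cF = \{F \in \cZ(M) : \delta_M(F) \geq d\}$, and suppose that some bijection from $\cZ(N)$ to $\cF$ preserves nullity and deficiency. If $N' = M/C \ba D$ and $N' \cong N$, then every member of $\cF$ contains $C$ and avoids $D$. Moreover, $\cZ(N') = \{F - C : F \in \cF\}$.
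\end{lemma}

\begin{proof}
Let $x$ be an element of a matroid $L$. If $Z$ is a cyclic flat of $L \ba x$, then $\cl_L(Z)$ is a cyclic flat of $L$, and it is $Z$ or $Z \cup x$. In passing from $Z$ to this flat, neither the nullity nor the deficiency decreases, and the nullity increases if $x$ is added. Dually, if $Z$ is a cyclic flat of $L/x$, then we may pass to a cyclic flat $Z$ or $Z \cup x$ of $L$ so that neither parameter decreases, and the deficiency increases if $x$ is not added.

By restoring the elements of $C \cup D$ one at a time, we obtain a map $\phi$ from $\cZ(N')$ to $\cF$ such that $\phi(Z) \cap E(N') = Z$ and
\[
\nu_M(\phi(Z)) + \delta_M(\phi(Z)) \geq \nu_{N'}(Z) + \delta_{N'}(Z).
\]
This inequality is strict unless $\phi(Z)$ contains $C$ and avoids $D$. As $\phi$ is injective and $|\cF| = |\cZ(N')|$, the map $\phi$ is a bijection. By hypothesis, $\nu + \delta$ has the same sum over $\cF$ as over $\cZ(N')$. Hence none of the inequalities is strict, and the lemma follows.
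\end{proof}

\section{Free extensions and coextensions}
\label{free}

Let $H$ be a matroid, and let $P$, $Q$, and $E(H)$ be disjoint sets. We denote by $H[P,Q]$ the matroid obtained from $H$ by freely extending by the elements of $Q$ and then freely coextending by the elements of $P$. Its rank function is given by
\begin{equation}\label{rank}
r(X) = \min\{|X|,\ r(H) + |P|,\ r_H(X \cap E(H)) + |P| + |X \cap Q|\}.
\end{equation}
Thus $H[P,Q]$ has rank $r(H) + |P|$ and corank $r^*(H) + |Q|$, and $H[P,Q]/P \ba Q = H$. A free extension changes neither $\cZ(H)$ nor the ranks of its members. By this and duality,
\begin{equation}\label{flats}
\cZ(H[P,Q]) = \{Z \cup P : Z \in \cZ(H)\},
\end{equation}
and $Z \cup P$ has the same nullity and deficiency in $H[P,Q]$ as $Z$ has in $H$.

\begin{lemma}\label{inflate}
Let $N$ be non-uniform. Then $N[P,Q]/C \ba D \cong N$ if and only if $C$ is a $|P|$-element subset of $B(N) \cup P$, and $D$ is a $|Q|$-element subset of $A(N) \cup Q$.
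\end{lemma}

\begin{proof}
Let $M = N[P,Q]$. By \eqref{flats}, $B(M) = B(N) \cup P$ and $A(M) = A(N) \cup Q$. A permutation of $B(M)$ or of $A(M)$ fixes every cyclic flat and so is an automorphism of $M$. Since $M/P \ba Q = N$, the stated conditions are sufficient. Conversely, let $N' = M/C \ba D \cong N$. Lemma~\ref{rigid} applies with $\cF = \cZ(M)$. It gives $C \subseteq B(M)$ and $D \subseteq A(M)$, and also $B(N') = B(M) - C$. Hence $|C| = |P|$, so $|D| = |Q|$.
\end{proof}

Next we show that matroids of this form can be superimposed without creating or destroying any $N$-minors, provided that the sets $P$ are far apart.

\begin{lemma}\label{glue}
Let $N$ be non-uniform, and let $h$ and $k$ be integers with $h \geq |E(N)|$ and $k \geq 2$. Let $M_1, M_2, \ldots, M_m$ be matroids with a common ground set $E$ and a common rank $r$, where $M_i = H_i[P_i,Q_i]$. Suppose that
\[
|E(H_i)| \leq h, \quad \min\{|P_i|, |Q_i|\} \geq k + 2h, \quad \text{and} \quad |P_i \sd P_j| \geq 5h
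\]
for all $i$ and all $j \neq i$. Then there is a $k$-connected matroid $M$ on $E$ such that, for all $C$ and $D$, we have $M/C \ba D \cong N$ if and only if $M_i/C \ba D \cong N$ for some $i$.
\end{lemma}

\begin{proof}
Let $r_i$ be the rank function of $M_i$, and let $u(X) = \min\{|X|, r\}$. Then $r_i \leq u$. Call $X$ a {\it flaw} of $M_i$ if $r_i(X) < u(X)$.

\begin{sublemma}\label{near}
If $X$ is a flaw of $M_i$, then $|X \sd P_i| < 2h$. Moreover, $|X| > |P_i|$ and $|E - X| > |Q_i|$.
\end{sublemma}

Let $X_0 = X \cap E(H_i)$. The third term in \eqref{rank} is smaller than each of the other two. Therefore
\[
|P_i - X| < |X_0| - r_{H_i}(X_0) \leq |X_0|
\]
and
\[
|X \cap Q_i| < r(H_i) - r_{H_i}(X_0) \leq |E(H_i) - X_0|.
\]
Since $|X \sd P_i| = |P_i - X| + |X_0| + |X \cap Q_i|$, all three parts of \ref{near} follow.

Define $\rho(X) = \min_i r_i(X)$. By a {\it short interval}, we mean a collection of the form $\{X : C \subseteq X \subseteq C \cup Y\}$ with $|Y| \leq h$. By \ref{near}, when $i \neq j$, a flaw of $M_i$ and a flaw of $M_j$ differ in more than $h$ elements. Thus a short interval contains flaws of at most one $M_i$. This gives the following.

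\begin{sublemma}\label{local}
On each short interval, $\rho$ coincides with some $r_i$. If the interval contains a flaw of $M_j$, then $\rho$ coincides there with $r_j$.
\end{sublemma}

By Whitney's axioms \cite{whi}, $\rho$ is the rank function of a matroid provided that $\rho(\emptyset) = 0$, that $\rho(X \cup x) - \rho(X) \in \{0,1\}$, and that $\rho(X \cup \{x,y\}) = \rho(X)$ whenever $\rho(X \cup x) = \rho(X \cup y) = \rho(X)$. As $h \geq 2$, each instance of these conditions involves only one short interval. Hence, by \ref{local}, $\rho$ is the rank function of a matroid $M$.

A minor $M/C \ba D$ with $|E(N)|$ elements is determined by the values of $\rho$ on the short interval $\{X : C \subseteq X \subseteq E - D\}$, so it equals $M_i/C \ba D$ for some $i$. Conversely, suppose that $M_j/C \ba D \cong N$. Since $N$ is not uniform, this interval contains a flaw of $M_j$. Thus $M/C \ba D = M_j/C \ba D$.

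It remains to show that $M$ is $k$-connected. Let $(X,Y)$ be a partition of $E$. Then
\[
u(X) + u(Y) - r = \min\{|X|, |Y|, r, |E| - r\},
\]
and both $r$ and $|E| - r$ are at least $k + 2h$. If neither $X$ nor $Y$ is a flaw of any $M_i$, it follows that $\lambda_M(X) \geq \min\{|X|, |Y|, k\}$. Otherwise, by \ref{near}, both $|X|$ and $|Y|$ exceed $k + 2h$. Now \eqref{rank} gives $r_i(Z) \geq \min\{|Z|, |P_i|\} \geq u(Z) - h$ for all $i$ and $Z$. Hence $\lambda_M(X) \geq k$, and the lemma holds.
\end{proof}

\section{Disconnected matroids and matroids with few free elements}
\label{few}

In this section, we apply Lemma~\ref{glue} to three different arrangements. Which one is used depends on the sizes of $A(N)$ and $B(N)$.

\stepcounter{theorem}
\begin{proof}[Proof of Theorem~\ref{gap}]
Let $n = |E(N)|$, $a = |A(N)|$, and $b = |B(N)|$. Call a family $M_1, M_2, \ldots, M_m$ of matroids on a set $E$ {\it critical} if it satisfies the hypotheses of Lemma~\ref{glue} for some $h$, and
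\begin{enumerate}[label=(C\arabic*)]
\item every pair in $E$ is covered by some $M_i$; and
\item for each $x$ in $E$, there are $k$ disjoint pairs in $E$ that are covered by no $M_i \ba x$, and there are $k$ disjoint pairs in $E$ that are covered by no $M_i/x$.
\end{enumerate}

\begin{sublemma}\label{suffices}
It suffices to find a critical family.
\end{sublemma}

Given such a family, let $M$ be the matroid supplied by Lemma~\ref{glue}. Then $M$ is $k$-connected, it has at least $n + k$ elements, and it is $N$-connected by (C1). Let $M'$ be a proper minor of $M$ with $|E - E(M')| < k$. Then $M'$ is a minor of $M \ba x$ or $M/x$ for some $x$. By (C2) and Lemma~\ref{glue}, there are $k$ disjoint pairs that $M'$ does not cover. One of them is contained in $E(M')$, so $M'$ is not $N$-connected. Thus \ref{suffices} holds.

\begin{sublemma}\label{zero}
If $b = 0$, then there is a critical family.
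\end{sublemma}

Let $h = n$ and $s = k + 3n$, and choose $t$ so that $3^{t-1} \geq \binom{3st}{2}$. Let $E$ be the union of $3t$ disjoint $s$-element sets, called {\it blocks}, which are grouped into $t$ triples. A {\it selection} is a union of $t$ blocks, one from each triple. Each pair in $E$ is disjoint from at least $3^{t-1}$ selections. Hence we can greedily assign distinct selections $P_\pi$ to the pairs $\pi$ in $E$ so that $P_\pi \cap \pi = \emptyset$. For each $\pi$, take a copy $N_\pi$ of $N$ with $\pi \subseteq E(N_\pi) \subseteq E - P_\pi$. Let $Q_\pi = E - (P_\pi \cup E(N_\pi))$ and $M_\pi = N_\pi[P_\pi, Q_\pi]$. Each $M_\pi$ has rank $r(N) + st$, both $P_\pi$ and $Q_\pi$ have at least $s$ elements, and distinct selections differ in at least $2s$ elements. Thus the hypotheses of Lemma~\ref{glue} hold. So does (C1), as $M_\pi$ covers $\pi$.

Since $b = 0$, Lemma~\ref{inflate} shows that if $M_\pi/C \ba D \cong N$, then $C$ is the selection $P_\pi$. Let $x$ lie in the block $L_1$ of the triple $\{L_1, L_2, L_3\}$. If $x \in C$, then $L_1 \subseteq C$. Hence no $M_\pi/x$ covers a pair meeting $L_1$. If $x \in D$, then $C$ contains $L_2$ or $L_3$. Hence no $M_\pi \ba x$ covers a pair meeting both $L_2$ and $L_3$. As $s \geq k$, we obtain (C2), so \ref{zero} holds.

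\begin{sublemma}\label{oneone}
If $a = b = 1$, then there is a critical family.
\end{sublemma}

Let $h = n$, and choose $t$ so that $2^{t-1} - 2 \geq k + 5n$. Let $V$ be the set of non-constant vectors in $\{0,1\}^t$, and let $E$ be the disjoint union of $V$ and an $(n-2)$-element set $K$. For $i$ in $\{1,2,\ldots,t\}$, let $B_i = \{v \in V : v_i = 0\}$ and $A_i = V - B_i$. Take a copy $N_i$ of $N$ that uses $K$ and has $B(N_i) \subseteq B_i$ and $A(N_i) \subseteq A_i$. Let $M_i = N_i[P_i, Q_i]$, where $P_i = B_i - B(N_i)$ and $Q_i = A_i - A(N_i)$. Then $|P_i| = |Q_i| = 2^{t-1} - 2$, and $|P_i \sd P_j| \geq 2^{t-1} - 2$ when $i \neq j$. Thus the hypotheses of Lemma~\ref{glue} hold.

By Lemma~\ref{inflate}, the ground sets of the $N$-minors of $M_i$ are the sets $K \cup \{v,w\}$ with $v,w \in V$ and $v_i \neq w_i$. This gives (C1). Condition (C2) is clear for $x$ in $K$, since every $N$-minor of every $M_i$ uses $K$. Suppose $x \in V$, and choose $i$ and $j$ with $x_i = 0$ and $x_j = 1$. By Lemma~\ref{inflate}, neither $M_i \ba x$ nor $M_j/x$ has an $N$-minor. But, for each $l$, there are $2^{t-1} - 2$ disjoint pairs in $V$ whose members differ only in the $l$th coordinate, and $M_l$ is the only matroid in the family that covers any of them. Thus (C2) holds, and so does \ref{oneone}.

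Suppose that $a, b \geq 2$. Then, by hypothesis, $N$ is disconnected. If $N$ had no loops and no coloops, then each of its components would be in $\cZ(N)$, and $a$ would be zero. Therefore, by \ref{zero}, \ref{oneone}, and duality, we may assume that either
\begin{enumerate}[label=(\Roman*)]
\item $a \geq 2$ and $b = 1$; or
\item $a, b \geq 2$ and $N$ has a coloop.
\end{enumerate}
Let $h = n + 2k$ and $s = k + 4h$.

\begin{sublemma}\label{seed}
There is a matroid $M_1 = H[P,Q]$ with $|E(H)| \leq h$ whose ground set has disjoint $s$-element subsets $X$ and $Y$, and a subset $W$, such that
\begin{enumerate}[label=(\roman*)]
\item $P \subseteq X$ and $Q \subseteq Y$, while $|W| \geq 2k$ and $W$ is contained in $X$ or in $Y$;
\item if $M_1/C \ba D \cong N$, then $C \subseteq X$ and $D \subseteq Y$; and
\item $M_1$ covers a pair of its elements if and only if the pair is not contained in $W$.
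\end{enumerate}
\end{sublemma}

In case (I), take $H = N$, let $X = B(N) \cup P$ and $Y = A(N) \cup Q$, where $P$ and $Q$ are chosen to make $|X| = |Y| = s$, and let $W = X$. Then (ii) and (iii) follow from Lemma~\ref{inflate}.

In case (II), the non-coloops of $N$ form the unique maximal member of $\cZ(N)$. Thus $A(N)$ is the set of coloops, and $N = N_0 \oplus U_{a,a}$ where $N_0$ is non-empty and has no coloops. Freely extend $N_0 \oplus U_{1,1}$ by $2k-1$ elements, and write the ground set of the resulting matroid $H_0$ as the disjoint union of $E(N_0)$ and $W$. Let $H = H_0 \oplus U_{a-1,a-1}$ and $M_1 = H[P,Q]$. Let $X = B(N) \cup P$ and $Y = (E(H) - E(N_0)) \cup Q$, where $P$ and $Q$ are again chosen to make $|X| = |Y| = s$. Then (i) holds.

We have $r(H) = r(N)$ and $\cZ(H) = \cZ(N) \cup \{E(N_0) \cup W\}$. The last flat has deficiency $a - 1$, whereas every member of $\cZ(N)$ has deficiency at least $a$. Hence, by \eqref{flats}, Lemma~\ref{rigid} applies to $M_1$ with $\cF = \{Z \cup P : Z \in \cZ(N)\}$. Let $N' = M_1/C \ba D \cong N$. That lemma gives (ii), and it also gives $A(N') = Y - D$. Thus every element of $W - D$ is a coloop of $N'$. But, by \eqref{rank}, adding $W$ to $E(N_0) \cup P$ increases its rank in $M_1$ by just one, and $C \subseteq E(N_0) \cup P \subseteq E(M_1) - D$. Hence $|W - D| \leq 1$, so $M_1$ covers no pair in $W$.

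On the other hand, for each $w$ in $W$, the matroid $H \ba (W - w)$ is isomorphic to $N$. By \eqref{rank}, it follows that $M_1 \ba (W - w) \cong N[P,Q]$. As $a, b \geq 2$, this matroid is $N$-connected by Lemma~\ref{inflate}. This proves (iii), and \ref{seed} holds.

Now take a permutation of $E(M_1)$ that interchanges $X$ and $Y$, and let $M_2$ and $W'$ be the images of $M_1$ and $W$ under it. Each of $P$ and $Q$ has at least $s - h = k + 3h$ elements, and $P$ is disjoint from its image. Thus $M_1$ and $M_2$ satisfy the hypotheses of Lemma~\ref{glue}. Since $W \cap W' = \emptyset$, condition (C1) follows from (iii). By (ii), for each element $x$, at least one of $M_1 \ba x$ and $M_2 \ba x$ has no $N$-minor. The other one covers no pair in $W$, or covers no pair in $W'$. The same is true of $M_1/x$ and $M_2/x$. Hence (C2) holds, and the family is critical.
\end{proof}

\section{Connected matroids}
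\label{connected}

We now construct $N$-irreducible matroids when $N$ is connected and both $N$ and $N^*$ have at least two free elements. We begin with the binary case.

For $m \geq 2$, let $\Theta(l_1, l_2, \ldots, l_m)$ be the cycle matroid of the graph formed by joining two vertices by $m$ internally disjoint paths of lengths $l_1, l_2, \ldots, l_m$. We call the edge sets of these paths {\it branches}. The circuits of this matroid are the unions of two branches. A cocircuit consists of two elements of one branch, or of one element from each branch. For positive integers $p$ and $q$, let $\Theta_{p,q}$ be the matroid of this type having one branch of size $p$ and $q$ further branches of size one. Then $\Theta_{p,q}^* \cong \Theta_{q,p}$. The matroids $\Theta_{1,1}$, $\Theta_{1,2}$, $\Theta_{2,1}$, and $\Theta_{2,2}$ are $U_{1,2}$, $U_{1,3}$, $U_{2,3}$, and $M(\mathcal{W}_2)$.

\begin{lemma}\label{binary}
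Let $N$ be connected and binary, and suppose that $A(N)$ and $B(N)$ are non-empty. Then $N \cong \Theta_{p,q}$ for some $p$ and $q$.
\end{lemma}

\begin{proof}
Let $p = r(N)$. The result is clear if $p = 1$, so assume that $p \geq 2$. Take $x$ in $A(N)$ and a circuit $R$ containing $x$. Then $R - x$ is a basis. For $y$ in $E(N) - R$, let $R_y$ be the circuit contained in $(R - x) \cup y$. The set $R \sd R_y$ is a disjoint union of circuits. One of them contains $x$ and is therefore spanning. Hence $p + 1 \leq |R \sd R_y| = p + 3 - |R_y|$, so $y$ is parallel to an element of $R$. Every non-trivial parallel class is in $\cZ(N)$ and so contains $B(N)$. Thus there is at most one such class, and the lemma follows.
\end{proof}

In particular, Theorem~\ref{gap} applies to every binary matroid other than $U_{0,n}$, $U_{n,n}$, and the matroids $\Theta_{p,q}$.

\begin{proposition}\label{theta}
If $N \cong \Theta_{p,q}$ and $\max\{p,q\} \geq 3$, then there are arbitrarily large $N$-irreducible matroids.
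\end{proposition}

\begin{proof}
By duality, we may assume that $p \geq 3$. In each matroid $M$ below, every branch has at least two elements. Thus every single-element deletion of $M$ has a coloop and so is not $N$-connected. Hence only contractions need be considered.

Suppose first that $q = 1$. Then $N$ is an $n$-element circuit with $n \geq 4$, and a matroid covers a pair exactly when it has a circuit of size at least $n$ containing the pair. Let $M$ have a branch $L_1$ of size $\lfloor n/2 \rfloor$ and at least two further branches, all of size $\lceil n/2 \rceil$. Then $M$ is $N$-connected. Each element $x$ lies in $L_1 \cup L$ for some branch $L$ other than $L_1$. Choose $e$ in $L_1 - x$ and $f$ in $L - x$. The only circuit of $M/x$ containing $\{e,f\}$ is $(L_1 \cup L) - x$, which has $n - 1$ elements. Thus $x$ is essential.

Now suppose that $q \geq 2$. Let $M$ have $m$ branches, all of size $p$, where $m \geq q+1$. We get an $N$-minor of $M$ by keeping any one branch, contracting each of any $q$ others to an arbitrary single element, and deleting the rest. Hence $M$ is $N$-connected. Let $x$, $e$, and $f$ be distinct elements of a branch $L$, and assume that $N' = M/C \ba D$ is an $N$-minor using $\{e,f\}$ with $x \in C$. Since $N'$ is connected, $e$ and $f$ are in series in $N'$. The only non-trivial series class of $N'$ has $p$ elements, so it contains an element $g$ that is not in $L$. Then $M$ has a cocircuit that contains $\{e,g\}$ and is contained in $\{e,g\} \cup D$. This cocircuit meets every branch, so $D$ meets at least $m - 2$ branches. Therefore $q = r^*(N') \leq r^*(M \ba D) \leq 1$; a contradiction. Again $x$ is essential.
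\end{proof}

For the non-binary case, we need some control over the $2$-separations of $N$.

\begin{lemma}\label{2sep}
Let $N$ be connected with $|A(N)| \geq 2$ and $B(N) \neq \emptyset$. If $(X,Y)$ is a $2$-separation of $N$, then one of $r(X)$, $r^*(X)$, $r(Y)$, and $r^*(Y)$ equals one.
\end{lemma}

\begin{proof}
We have $\lambda_N(X) = 1$. Thus $r(Y) = 1$ if $X$ is spanning, and $r^*(X) = 1$ if $X$ is independent. By symmetry, we may assume that both $X$ and $Y$ are dependent and non-spanning. Take distinct elements $x_1$ and $x_2$ of $A(N)$, and let $X' = X - \{x_1,x_2\}$ and $Y' = Y - \{x_1,x_2\}$. Neither $x_1$ nor $x_2$ is in a circuit of $N|X$ or $N|Y$. Hence $r(X') + r(Y') = r(N) - 1$, and each of $X'$ and $Y'$ contains a non-spanning circuit. Thus $B(N) \subseteq \cl(X') \cap \cl(Y')$. As $N$ has no loops, submodularity gives $r(X' \cup Y') \leq r(N) - 2$. Then $x_1$ and $x_2$ are coloops of $N$; a contradiction.
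\end{proof}

\begin{proposition}\label{nonbinary}
If $N$ is connected and non-binary with $|A(N)|, |B(N)| \geq 2$, then there are arbitrarily large $N$-irreducible matroids.
\end{proposition}

\begin{proof}
Let $n = |E(N)|$, so $n \geq 4$. Suppose first that $N$ is $3$-connected. Take a circuit with at least three elements, and form $M$ by attaching a copy of $N$ to each of its elements via $2$-sum. By Lemma~\ref{2sum}(ii), $M$ is $N$-connected. Let $x \in E(M)$, and let $X$ be the set of $n - 1$ elements of $M$ that come from the same copy of $N$ as $x$. Then $\lambda_M(X) = 1$. Choose a pair in $X - x$. An $N$-minor of $M$ that uses this pair but not $x$ would have at least two elements in $X$ and at least two outside $X$, so it would have a $2$-separation. Hence there is no such minor, and $x$ is essential.

We may now assume that $N$ has a $2$-separation. By Lemma~\ref{2sep} and duality, we may also assume that a largest series class $S$ of $N$ has at least two elements. Let $s = |S|$, take $z$ in $S$, and let $N_1 = N/(S - z)$. Then $N_1$ is connected, $r(N_1) = r(N) - s + 1$, and $N$ is isomorphic to the $2$-sum, with basepoint $z$, of $N_1$ and an $(s+1)$-element circuit.

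For $m \geq s$, take a circuit $\{z, z_1, z_2, \ldots, z_m\}$. Form a binary matroid $G$ by attaching, for each $i$, a copy $G_i$ of the Fano matroid via $2$-sum with basepoint $z_i$. Let $M = N_1 \oplus_2 G$, the basepoint being $z$, and let $X = E(N_1) - z$ and $Y = E(G) - z$.

The circuits of $G$ containing $z$ are the sets $z \cup \bigcup_{i=1}^m (R_i - z_i)$, where $R_i$ is a circuit of $G_i$ containing $z_i$. Every three elements of the Fano matroid lie in a circuit. Hence every pair in $Y$ lies in a circuit $R$ of $G$ that contains $z$, and $|R| \geq s + 1$. By deleting $Y - R$ and contracting all but $s$ arbitrarily chosen elements of $R - z$, we obtain an $N$-minor of $M$ using $X$. Therefore $M$ is $N$-connected.

\begin{sublemma}\label{shape}
If $N' = M/C \ba D \cong N$, then $N'$ uses $X$, and $G/(C \cap Y) \ba (D \cap Y)$ is a circuit.
\end{sublemma}

Let $X' = X \cap E(N')$ and $Y' = Y \cap E(N')$. As $|X| = n - s$, we have $|Y'| \geq s$. Since $N'$ is non-binary, it is not a minor of $G$. Thus, by Lemma~\ref{2sum}(iii), $X' \neq \emptyset$ and $N' = N_1' \oplus_2 G'$, where $N_1'$ is a connected minor of $N_1$, and $G'$ is the connected matroid $G/(C \cap Y) \ba (D \cap Y)$. As $G'$ is binary, $N_1'$ is not, so its rank and corank are at least two. By Lemma~\ref{2sum}(i), $(X',Y')$ is a $2$-separation of $N'$ in which $r_{N'}(X') \geq 2$ and $r^*_{N'}(X') \geq 2$. Moreover,
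\[
r_{N'}(Y') = r(G') = r(N) + 1 - r(N_1') \geq r(N) + 1 - r(N_1) = s \geq 2.
\]
By Lemma~\ref{2sep}, $r^*(G') = r^*_{N'}(Y') = 1$. Thus $G'$ is a circuit, and $Y'$ is contained in a series class of $N'$. The choice of $S$ now gives $|Y'| = s$, so $X' = X$. Hence \ref{shape} holds.

By \ref{shape}, every element of $X$ is essential. Let $x \in E(G_i) - z_i$. Choose a triangle $\{x,e,f\}$ of $G_i$ avoiding $z_i$. Then $\{e,f\}$ is dependent in $G/x$, so no minor of $G/x$ using $\{z,e,f\}$ is a circuit. By \ref{shape}, $M/x$ does not cover $\{e,f\}$. Next choose a four-element cocircuit $\{x,z_i,e',f'\}$ of $G_i$. If $M \ba x$ covers $\{e',f'\}$, then, by \ref{shape}, $G$ has a circuit that contains $\{z,e',f'\}$ but not $x$. Hence $G_i$ has a circuit meeting the chosen cocircuit in exactly $\{z_i,e',f'\}$. This is impossible in a binary matroid. We conclude that $x$ is essential, so $M$ is $N$-irreducible.
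\end{proof}

\section{Removing one element}
\label{one}

We first verify that the matroids listed in Theorem~\ref{main} do have chain theorems.

\begin{proposition}\label{converse}
Let $N$ be $U_{1,2}$, $U_{1,3}$, $U_{2,3}$, $M(\mathcal{W}_2)$, $U_{0,n}$, or $U_{n,n}$. If $M$ is $N$-connected and $|E(M)| > |E(N)|$, then some element of $M$ is not essential.
\end{proposition}

\begin{proof}
We use Theorem~\ref{known} throughout. If $N$ is $U_{1,2}$ or $M(\mathcal{W}_2)$, then every connected matroid with an $N$-minor is $N$-connected, so the result follows from Theorem~\ref{bs}. By duality, only $U_{n,n}$ and $U_{2,3}$ remain.

Let $N = U_{n,n}$, so $M$ is simple of rank at least $n$. These properties survive the deletion of any element that is not a coloop. If all elements are coloops, then $r(M) > n$, and any element may be deleted.

Let $N = U_{2,3}$, so $M$ is simple and connected. Assume that every element is essential. Then every single-element deletion of $M$ is disconnected. Take $e$ in $E(M)$. By Tutte's theorem, $M/e$ is connected, so it is not simple. Thus $M$ has a triangle $\{e,f,g\}$. As $f$ and $g$ are parallel in $M/e$, the matroid $M/e \ba f$ is connected. But $M \ba f$ is disconnected and loopless, so it has $e$ as a coloop. Hence $\{e,f\}$ is a cocircuit of $M$. By symmetry, so is $\{e,g\}$. Therefore $\lambda_M(\{e,f,g\}) = 2 + 1 - 3 = 0$. This is a contradiction since $M$ is connected and $|E(M)| \geq 4$.
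\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{converse}, (iii) implies (i), and clearly (i) implies (ii). Now suppose that (iii) fails. If $N$ is connected with $|A(N)|, |B(N)| \geq 2$, then (ii) fails by Lemma~\ref{binary} and Proposition~\ref{theta} when $N$ is binary, and by Proposition~\ref{nonbinary} when it is not. This includes the case when $N$ is connected and uniform, and the disconnected uniform matroids all appear in (iii). In every remaining case, therefore, $N$ satisfies the hypotheses of Theorem~\ref{gap}. For each $k \geq 2$, that theorem gives an $N$-irreducible matroid with more than $k$ elements, so again (ii) fails.
\end{proof}

To recover Theorem~\ref{every} from Theorem~\ref{main}, it is enough, by duality, to exhibit one essential element in a matroid larger than $N$ when $N$ is $U_{2,3}$, $M(\mathcal{W}_2)$, or $U_{n,n}$ with $n \geq 3$. For the first two, take an element in a two-element branch of $\Theta(1,2,2)$ and of $\Theta_{2,3}$, respectively. For the third, take a coloop of $U_{2,3} \oplus U_{n-2,n-2}$, as in \cite{go}.

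\section{Removing two elements}
\label{two}

In this section, $N = U_{2,4}$. The proof of Theorem~\ref{line} uses two results of Seymour. The first is from \cite{sey81}. The second is the Splitter Theorem \cite{sey80} (see also \cite[Section~12.1]{oxl}) applied to a largest whirl minor, where $U_{2,4}$ is the rank-$2$ whirl.

\begin{theorem}\label{seymour}
Let $L$ be a $3$-connected non-binary matroid.
\begin{enumerate}[label=(\roman*)]
\item $L$ is $U_{2,4}$-connected.
\item If $L$ is not a whirl, then some single-element deletion or contraction of $L$ is $3$-connected and non-binary.
\end{enumerate}
\end{theorem}

In a whirl of rank at least three, deleting any spoke and contracting an adjacent rim element gives a smaller whirl. Hence every $3$-connected non-binary matroid with more than four elements has a $3$-connected non-binary proper minor that is obtained by deleting at most one element and contracting at most one element. We call such a minor a {\it reduction}.

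We also use the canonical tree decomposition $T$ of a connected matroid $M$, due to Cunningham and Edmonds (see \cite[Theorem~8.3.10]{oxl}). Its vertices are circuits, cocircuits, and $3$-connected matroids, its edges are basepoints, and $M$ is recovered by performing the corresponding $2$-sums. By \cite[Theorem~3.3]{go}, if $M$ is $U_{2,4}$-connected, then no binary vertex contains two elements of $M$, and the path joining any two binary vertices that contain elements of $M$ passes through a non-binary vertex.

\begin{proof}[Proof of Theorem~\ref{line}]
Let $T$ be the canonical tree decomposition of $M$. If $T$ has one vertex, then $M$ is $3$-connected, and a reduction of $M$ is the required minor. Thus we may assume that $T$ has at least two vertices.

Say that a non-binary vertex $V$ {\it serves} a pair in $E(M)$ if no component of $T - V$ contains both members of the pair. By the result just quoted, every pair is served by some vertex. Suppose that we replace a vertex $L$ of $T$ by a connected minor $L'$ that has at least two elements and retains all of the basepoints in $L$. By Lemma~\ref{2sum}(iii), performing the $2$-sums now gives a connected minor $M'$ of $M$. If a pair in $E(M')$ is served by a vertex $V$ other than $L$, then, by Lemma~\ref{2sum}(ii), $M'$ has a minor that is isomorphic to $V$ and uses the pair. Hence, by Theorem~\ref{seymour}(i), $M'$ covers the pair.

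If some binary vertex $L$ contains an element $y$ of $M$, let $L'$ be a connected member of $\{L \ba y, L/y\}$. Then $M'$ is $U_{2,4}$-connected, as required. We may therefore assume that every element of $M$ is in a non-binary vertex. Let $L$ be a leaf of $T$, and let $z$ be its basepoint. Then $L$ is non-binary and $3$-connected. A pair with an element outside $L$ is served by the vertex containing that element. Thus, by Lemma~\ref{2sum}(ii), it suffices to find a connected minor $L'$ of $L$ that uses $z$, has one or two fewer elements than $L$, and covers every pair in $E(L') - z$.

If $L \cong U_{2,4}$, take $L' \cong U_{1,2}$. If $L$ has a reduction using $z$, take $L'$ to be that reduction. These cases include all whirls and $U_{2,5}$ and its dual. In the remaining case, by Theorem~\ref{seymour}(ii) and duality, we may assume that $L \ba z$ is $3$-connected and non-binary. As $L \not\cong U_{2,5}$, the matroid $L \ba z$ has more than four elements, so it has a reduction $(L \ba z)/C \ba D$. Let $L' = L/C \ba D$. Since $L$ is simple and cosimple and $|C|, |D| \leq 1$, the element $z$ is neither a loop nor a coloop of $L'$. Hence $L'$ is connected. By Theorem~\ref{seymour}(i), $L' \ba z$ covers every pair of its elements, and the theorem follows.
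\end{proof}

By Theorem~\ref{main}, the bound in Theorem~\ref{line} is attained by infinitely many matroids. We have not determined all $N$ for which some bounded number of removals suffices. By Theorem~\ref{gap}, every such $N$, apart from $U_{0,n}$ and $U_{n,n}$, is connected, and both it and its dual have at least two free elements.

\end{document}
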